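\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Curves, flags, and disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's classification of filling curves on oriented
surfaces by charts. The proof describes the surface by a single formula in terms
of the flags at all points of the curve. The same formula yields the
automorphism groups, and hence the weighted enumeration of curves. We also
shorten the proof of Turaev's formula for the genus of a word.
\end{abstract}
\maketitle

\section{Introduction}

The idea of recording a closed curve by the sequence of its crossings goes back
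to Gauss. Carter \cite{ca} showed that such a record, enriched with signs,
determines a generic curve filling an oriented surface. Turaev \cite{tu} allowed
crossings of any multiplicity, transversal or not, as well as marked points
called corners. He attached to each curve a permutation, its chart. His main
theorem says that charts classify filling curves up to homeomorphism. He also
proved that a filling curve and its chart have the same automorphism group, and
he deduced formulas counting curves.

The proof in \cite{tu} forms a graph, thickens its vertices to disks and its
edges to ribbons, and caps off the result. Uniqueness is obtained by
reconstructing a regular neighborhood of the curve, and symmetries are realized
by going through the construction once more. Alternatively, one can regard a
curve as an embedded graph and invoke the correspondence between maps on surfaces
and pairs of permutations \cite{he}, \cite{ed}, \cite{js}. This is done for
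generic curves in \cite{cz}, \cite{ss}. The topological work then lies in the
proof of that correspondence; see \cite{da} for an account, again by thickening
and capping.

The proof given here rests on one observation. Turaev uses flags, that is germs
of directed arcs, only at crossings and corners. If we take the flags at
\emph{all} points of a curve, then they are exactly the boundary points of the
surface cut along the curve. The rotation $T$ of flags around their roots
prescribes both how these points line up into circles and how they are glued
back. Therefore
\[
\text{surface}=(\text{disks bounded by the circles of flags})/T,
\]
and the curve sends $x$ to the class of the two flags at $x$. Read from right to
left, this formula proves existence. Read from left to right, it proves
uniqueness. It involves no choices, so it also realizes the symmetries. No
auxiliary graph, ribbons, or regular neighborhoods occur, and the parametrized
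curves, with or without crossings, are treated directly and all at once.

The ingredients are classical. Our circles of flags are a continuous form of the
face tracing of Heffter and Edmonds. Cutting along the curve, coning, and the
Alexander trick \cite{al} all appear in Turaev's study of automorphisms. The
simplification consists in using the formula above for the whole argument. Apart
from elementary point-set topology, the proof uses one fact, a special case of
the classification of compact surfaces \cite[Chapter~1]{ma}:
\begin{itemize}
\item[$(\ast)$] a compact surface whose interior is an open disk is a closed disk.
\end{itemize}

The main theorem is stated in Section~\ref{s2} and proved in Section~\ref{s3}.
Section~\ref{s4} deduces the counting formulas. Section~\ref{s5} is not needed
for these results. It proves the genus formula of \cite{tu}, replacing a
computation in seven cases by the expansion of a bilinear form.

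All surfaces below are oriented, and $S^1=\RR/\ZZ$.

\section{Curves and charts}\label{s2}

\subsection{Curves}
We use the notions of \cite{tu}. A \emph{curve} is a locally injective continuous
map $f$ from $S^1$ to the interior of a surface $\Sigma$, subject to the
following condition. For each $a\in f(S^1)$ there are an integer $m\geq1$, the
\emph{multiplicity} of $a$, and a \emph{model disk} $V$ around $a$ such that
\[
(V,\,V\cap f(S^1),\,a)\cong(D,\,\{z\in D\mid z^m\in\RR\},\,0),
\]
where $D\subset\CC$ is the closed unit disk, and such that $a$ has exactly $m$
preimages. (The last requirement is treated as evident in \cite{tu}. It serves to
exclude multiply traversed arcs.) Thus the curve divides $V$ by $2m$ radii into
$2m$ sectors.

Points of multiplicity $\geq2$ are \emph{crossings}; they are finite in number. A
curve also carries a finite set of points of multiplicity $1$, its
\emph{corners}. Let $\sing(f)\subset S^1$ be the preimage of the set of crossings
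and corners, and let $n(f)$ be its cardinality. The curve is \emph{filling} if
$\Sigma$ is closed and connected and each component of $\Sigma-f(S^1)$ is an open
disk.

A \emph{homeomorphism} from $f$ to $f':S^1\to\Sigma'$ is a pair of orientation
preserving homeomorphisms $\varphi:S^1\to S^1$, $\Phi:\Sigma\to\Sigma'$ such that
$f'\varphi=\Phi f$ and $\Phi$ maps the set of corners onto the set of corners.
The homeomorphisms from $f$ to itself, modulo continuous deformation through such
homeomorphisms, form a group $\Aut(f)$.

\subsection{Flags}\label{flags}
Let $F=S^1\times\{+,-\}$. We call all elements of $F$ \emph{flags}. For
$r=(x,\varepsilon)\in F$ and $s\in\RR$, put
\[
-r=(x,-\varepsilon),\qquad r+s=(x+\varepsilon s,\varepsilon).
\]
A homeomorphism $\varphi$ of $S^1$ acts on $F$ by
$\varphi(x,\varepsilon)=(\varphi x,\varepsilon)$.

Given a curve $f$, the flag $r$ has \emph{root} $a=f(x)$ and \emph{traces} the
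arc $f(x+\varepsilon s)$, where $s\geq 0$ is small. By local injectivity this arc
is the beginning of one of the $2m$ radii at $a$. Points of the open radii have
only one preimage, so the $2m$ flags with root $a$ trace different radii. Let
$T_f(r)$ be the flag tracing the next radius in the positive direction around
$a$. The orbits of the permutation $T_f:F\to F$ are the sets of flags with a
common root, and $T_f(r)=-r$ unless the root of $r$ is a crossing. Any
homeomorphism $(\varphi,\Phi)$ from $f$ to $f'$ satisfies
\begin{equation}\label{nat}
\varphi\,T_f=T_{f'}\,\varphi,\qquad \varphi(\sing f)=\sing f'.
\end{equation}

\subsection{Charts}
For $n\geq1$ put $\overline n=\{\pm1,\dots,\pm n\}$. Let $\sigma$ be the
permutation $(1,\dots,n)(-1,\dots,-n)$ of this set. A \emph{chart} $(n,t)$ is a
permutation $t$ of $\overline n$ such that $k$ and $-k$ lie in the same orbit for
every $k$. The group $\Aut(t)$ consists of the powers of $\sigma$ that commute
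with $t$. For $n=0$ there is by convention a single chart, with $\Aut(t)=1$.

Let $f$ be a curve and $n=n(f)$. List the points of $\sing(f)$ in cyclic order as
$x_1,\dots,x_n$, and write $\pm k$ for the flag $(x_k,\pm)$. The restriction of
$T_f$ to these flags is a chart, the \emph{chart of $f$}. Changing the choice of
$x_1$ replaces it by its conjugates under the powers of $\sigma$. By \eqref{nat},
homeomorphic curves have the same charts.

\begin{theor}[{\cite[Theorems 3.2.1 and 4.2.1]{tu}}]\label{main}
{\rm(i)} Passing to the chart is a bijection from the homeomorphism classes of
filling curves to the charts taken up to conjugation by powers of $\sigma$.

{\rm(ii)} If $f$ is a filling curve with chart $(n,t)$, then the action on flags
gives an isomorphism $\Aut(f)\cong\Aut(t)$.
\end{theor}

We shall derive this theorem from Lemmas \ref{glue} and \ref{cut}.

\section{The surface of a rotation}\label{s3}

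\subsection{Circles of flags}
Call a permutation $T$ of $F$ a \emph{rotation} if $Tr=-r$ for all but finitely
many $r$, and if $r$ and $-r$ always lie in the same orbit. For example, $T_f$ is
a rotation. For $r\in F$ and small $|s|$, set
\begin{equation}\label{coord}
c_r(s)=\begin{cases} r+s & \text{if } s\geq0,\\
-(Tr+|s|) & \text{if } s<0.\end{cases}
\end{equation}
In words, we arrive along $Tr$ and leave along $r$. If $Tr=-r$, then $c_r(s)=r+s$
for both signs of $s$.

The maps $c_r$ are positive local parametrizations making $F$ into a closed
oriented $1$-manifold $F_T$. Indeed, choose a finite non-empty set $X\subset S^1$
such that $Tr=-r$ outside $Y=X\times\{+,-\}$. The set $F$ splits into half-open
intervals $\{r+s\mid 0\leq s<\ell_r\}$, each meeting $Y$ only in its initial
point $r$. The open ends of these intervals are the germs
$\{-(v+s)\mid s\to0^+\}$, one for each $v\in Y$. Formula \eqref{coord} attaches
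this end to the initial point $T^{-1}v$. Since $T$ permutes $Y$, the intervals
close up into circles.

Let $P_T$ be the disjoint union of the cones over these circles. It is a union of
oriented closed disks with boundary $F_T$. Collapsing each orbit of $T$ in this
boundary to a point, we define
\[
\Sigma_T=P_T/T,\qquad f_T:S^1\to\Sigma_T,\qquad f_T(x)=[(x,+)]=[(x,-)].
\]

\subsection{Gluing}
\begin{lemma}\label{glue}
For every rotation $T$, the map $f_T$ is a filling curve with $T_{f_T}=T$.
\end{lemma}

\begin{proof}
Consider an orbit of $T$. It is a finite union of pairs $\{r,-r\}$, so it can be
written $\{r_j=T^jr_0\mid j\in\ZZ/2m\ZZ\}$, and its image $a\in\Sigma_T$ has $m$
preimages under $f_T$. Choose small disjoint half-disks $H_j\subset P_T$ with
diameters $c_{r_j}([-\delta,\delta])$. For $0<s\leq\delta$, the two flags
\[
c_{r_j}(-s)=-(r_{j+1}+s),\qquad c_{r_{j+1}}(s)=r_{j+1}+s
\]
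form an orbit. Hence the negative half of the diameter of $H_j$ is glued to the
positive half of the diameter of $H_{j+1}$, and nothing else is glued to these
half-disks. They become the $2m$ consecutive sectors of an oriented disk around
$a$. The seams are the radii traced by $r_0,r_1,\dots,r_{2m-1}$, in positive
order.

Such disks can be taken disjoint for distinct orbits. So $\Sigma_T$ is a closed
oriented surface and $f_T$ is a curve with rotation $T$. The complement of the
curve is the interior of $P_T$, a union of open disks. The closure of each of
them meets the curve, so $\Sigma_T$ is connected.
\end{proof}

\subsection{Cutting}
\begin{lemma}\label{cut}
Let $f:S^1\to\Sigma$ be a filling curve and $T=T_f$. There is an orientation
preserving homeomorphism $h:\Sigma_T\to\Sigma$ with $hf_T=f$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along the curve, so that each model disk is replaced by the disjoint
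union of its closed sectors. We get a compact oriented surface $P$ and a
projection $\pi:P\to\Sigma$ identifying the interior of $P$ with $\Sigma-f(S^1)$.

A point of $\partial P$ over $a$ is the apex of a sector at $a$. This sector runs
from $r$ to $Tr$ for a unique flag $r$, and we name the point $r$. The sector
lies to the left of the radius traced by $r$ and to the right of the radius
traced by $Tr$. So the points on its two sides have the names $r+s$ and
$-(Tr+s)$. Comparing with \eqref{coord}, we see that $\partial P=F_T$ as oriented
manifolds. The fibers of $\pi$ in $\partial P$ are the orbits of $T$, and
$\pi(x,\pm)=f(x)$.

By $(\ast)$, the components of $P$ are disks, that is cones over their
boundaries. Hence the identity of $F_T$ extends to an orientation preserving
homeomorphism $P_T\to P$. Composed with $\pi$, it induces a continuous bijection
$h:\Sigma_T\to\Sigma$ with $hf_T=f$. By compactness $h$ is a homeomorphism.
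\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Put $X_n=\{k/n\mid 1\leq k\leq n\}\subset S^1$, so that $X_0=\emptyset$, and
write $\pm k$ for the flag $(k/n,\pm)$. Extend a chart $(n,t)$ to a rotation $T$
by $Tr=-r$ on all other flags. Take as corners of $f_T$ the points of $f_T(X_n)$
that are not crossings. By Lemma \ref{glue}, this is a filling curve with chart
$(n,t)$.

Conversely, let $f$ be any filling curve with chart $(n,t)$. Reparametrize it so
that $x_k=k/n$ for all $k$. Then $T_f=T$, and Lemma \ref{cut} gives a
homeomorphism $(\id,h)$ from $f_T$ to $f$. It respects corners, since on both
curves these are the points of multiplicity $1$ in the image of $X_n$. \qed

\subsection{Proof of Theorem \ref{main}(ii)}
We may assume that $f=f_T$ as above. Let $\varphi$ be an orientation preserving
homeomorphism of $S^1$ that preserves $X_n$ and commutes with $T$. It carries
$c_r$ to $c_{\varphi r}$ up to an increasing change of parameter, so it is an
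orientation preserving homeomorphism of $F_T$. Its cone is a homeomorphism of
$P_T$ permuting the orbits of $T$. This descends to a homeomorphism
$\overline\varphi$ of $\Sigma_T$, and $(\varphi,\overline\varphi)$ is an
automorphism of $f$.

By \eqref{nat}, every automorphism of $f$ acts on $\overline n$ by a power of
$\sigma$ commuting with $t$. This power is constant under deformation, so we have
a homomorphism $\Aut(f)\to\Aut(t)$. It is onto: if $\sigma^q$ commutes with $t$,
then the translation $\varphi$ by $q/n$ commutes with $T$, and
$(\varphi,\overline\varphi)$ induces $\sigma^q$.

Let $(\varphi,\Phi)$ represent an element of the kernel, so that $\varphi$ fixes
$X_n$ pointwise. Lift $\varphi$ to a homeomorphism of $\RR$ fixing the points
over $X_n$. The maps $(1-\tau)\id+\tau\varphi$, $0\le\tau\le1$, descend to
homeomorphisms $\varphi_\tau$ of $S^1$. They fix $X_n$ and hence commute with
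$T$. In the parameters \eqref{coord} they depend continuously on $\tau$. Thus the
automorphisms $(\varphi_\tau,\overline{\varphi_\tau})$ join the identity to
$(\varphi,\overline\varphi)$, and it remains to deform $(\id,\Psi)$, where
$\Psi=\overline\varphi^{\,-1}\Phi$.

The map $\Psi$ fixes the curve pointwise and preserves orientation, so it
preserves the germ of each sector. It therefore lifts to a homeomorphism of the
cut surface $P_T$ which is the identity on the boundary. On each disk of $P_T$
apply the Alexander trick: put $\Psi_\tau(z)=\tau\Psi(z/\tau)$ for $|z|<\tau$ and
$\Psi_\tau(z)=z$ for $|z|\geq\tau$. This isotopy is the identity on the boundary,
so it descends to $\Sigma_T$. It joins the identity to $(\id,\Psi)$ through
automorphisms of $f$. \qed

\subsection{Examples}
1. For $n=0$ the rotation is $r\mapsto-r$, and $F_T$ consists of the two circles
$S^1\times\{\pm\}$. Their cones are the hemispheres of $\Sigma_T=S^2$, and $f_T$
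is the equator.

2. For the cyclic permutation $t=(1,2,-1,-2)$ of $\overline 2$, there are three
circles of flags. One contains $1$ and $-1$, one contains $2$, and one contains
$-2$. They bound the outer region and the two lobes of a figure eight on $S^2$.

\section{Counting curves}\label{s4}

\subsection{Self-transversal curves}\label{str}
A curve is \emph{self-transversal} if any two branches through a crossing are
topologically transversal, that is, if their pairs of flags alternate around the
crossing. At a point of multiplicity $m$ this holds if and only if $T_f^m r=-r$
for all flags $r$ at that point. Indeed, if a branch is transversal to all the
others, then it has $m-1$ flags on each side. Conversely, distinct pairs of
antipodal points on a circle alternate.

\subsection{The weighted count}
Let $k_1(f)$ be the number of corners of $f$. For $m\geq2$, let $k_m(f)$ be the
number of crossings of multiplicity $m$.

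\begin{theor}[{\cite[Theorems 6.2.1 and 6.2.3]{tu}}]
Let $k_1,k_2,\dots$ be non-negative integers with $n=\sum mk_m<\infty$, and put
$(-1)!=1$. Summing over the homeomorphism classes of filling curves with
$k_m(f)=k_m$ for all $m$, we have
\[
\sum_f\frac1{|\Aut(f)|}=(n-1)!\prod_{m\geq1}\frac1{k_m!}
\Bigl(\frac{N_m}{m!}\Bigr)^{k_m},\qquad N_m=(2m-1)!.
\]
For self-transversal curves the same formula holds with $N_m=2^{m-1}(m-1)!$.
\end{theor}

\begin{proof}
For $n=0$ both sides equal $1$. Let $n\geq1$. By Theorem \ref{main}, a class $f$
corresponds to exactly $n/|\Aut(f)|$ charts. So the sum is the number of relevant
charts divided by $n$.

To specify a chart, first split $\{1,\dots,n\}$ into blocks, $k_m$ of them of
size $m$. This can be done in $n!/\prod_m (m!)^{k_m}k_m!$ ways. Then choose a
cyclic order on $A\cup-A$ for each block $A$. If $A$ has size $m$, there are
$(2m-1)!$ such orders. By Section \ref{str}, a self-transversal order is
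specified by the $m-1$ flags following a fixed one. These are the other elements
of $A$, in any order and with any signs, which gives $2^{m-1}(m-1)!$ choices.
\end{proof}

Summing over all sequences $(k_m)$ gives the identity from the introduction of
\cite{tu}, in which $f$ runs over the classes of self-transversal filling curves:
\[
\sum_f\frac{t_1^{k_1(f)}t_2^{k_2(f)}\cdots}{(n(f)-1)!\,|\Aut(f)|}
=\prod_{m\geq1}\exp\Bigl(\frac{2^{m-1}}m\,t_m\Bigr).
\]

\section{The genus}\label{s5}

\subsection{Coherent curves}
Let $f:S^1\to\Sigma$ be a filling curve with chart $(n,t)$, $n\geq1$. For
$k,l\in\{1,\dots,n\}$, write $k\sim l$ if $f(x_k)=f(x_l)$. Put
$\langle k,l\rangle=1$ if $k\sim l$ and $k\neq l$, and $\langle k,l\rangle=0$
otherwise. Let $k^+$ be the first index cyclically after $k$ with $k^+\sim k$;
possibly $k^+=k$. Let $I_k$ be the set of indices passed strictly between $k$ and
$k^+$. Call $k,l$ \emph{interlaced} if $k,k^+,l,l^+$ are distinct and the pairs
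$\{k,k^+\}$, $\{l,l^+\}$ alternate in the cyclic order.

The curve is \emph{coherent} if it is self-transversal and $t(k)=\pm k^+$ for all
$k>0$. In that case put $d_k=1$ if $t(k)=k^+$, and $d_k=0$ if $t(k)=-k^+$. The
relation $\sim$ and the numbers $d_k$ constitute the \emph{word} of $f$. The
genus of a word is by definition that of its coherent filling curve. Set
\[
W_{k,l}=\sum_{q\in I_k,\,r\in I_l}\langle q,r\rangle
+d_k\sum_{r\in I_l-\{k^+\}}\langle k,r\rangle
+d_l\sum_{q\in I_k-\{l^+\}}\langle q,l\rangle+\Delta_{k,l}\pmod2,
\]
where $\Delta_{k,l}=d_k+d_l+1$ if $k,l$ are interlaced, and
$\Delta_{k,l}=\langle k,l\rangle d_kd_l$ otherwise.

\begin{theor}[{\cite[Theorem 8.5.4]{tu}}]\label{genus}
If $f$ is coherent, then the matrix $(W_{k,l})$ has rank $2g$ over $\ZZ/2\ZZ$,
where $g$ is the genus of $\Sigma$.
\end{theor}

As in \cite{tu}, we identify $(W_{k,l})$ with a matrix of intersection numbers.
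We compute them with the half-integral local pairing of Goncharov and Kenyon
\cite[Section 8]{gk}. The averaging used to justify it also appears in
\cite[Appendix A.3]{ta}.

\subsection{The local pairing}
Order each orbit of $t$ linearly, compatibly with its cyclic order. Let $\omega$
be the skew-symmetric form on the lattice with basis $\{e_a\}_{a\in\overline n}$
such that $\omega(e_a,e_b)=1/2$ if $a$ precedes $b$ in the same orbit, and
$\omega(e_a,e_b)=0$ for flags in different orbits.

For $a,b$ in one orbit, view $[a,b]=e_b-e_a$ as a chord of the model disk going
from $a$ to $b$. Direct substitution shows that on two chords with four distinct
ends, $\omega$ is their intersection number $0$ or $\pm1$. It also gives
\begin{equation}\label{half}
\omega([a,b],[a,c])=1/2\quad\text{for distinct $a,b,c$ in this cyclic order.}
\end{equation}
For a $1$-cycle $z$ on $f(S^1)$, let $z_a$ be the flow of $z$ out of the root of
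$a$ along $a$, and put $\widetilde z=\sum_a z_ae_a$.

\begin{lemma}\label{loc}
The intersection number $z\cdot z'$ in $\Sigma$ equals
$\omega(\widetilde z,\widetilde z')$.
\end{lemma}

\begin{proof}
Outside small model disks at the crossings and corners, push $z$ to the left of
the curve and $z'$ to the right. They now meet only in these disks, where they
are sums of chords with no common ends. By the rule for chords and bilinearity, a
disk contributes $\sum_{a,b}\pm z_az'_b/2$. The sign is $+$ when the endpoint of
$z$ near $a$ precedes the endpoint of $z'$ near $b$. The terms with $a\neq b$ add
up, over all disks, to $\omega(\widetilde z,\widetilde z')$. The terms with $a=b$
change sign when left and right are exchanged. Average the two results.
\end{proof}

\subsection{Proof of Theorem \ref{genus}}
Let $h_k$ be the loop described by $f$ from $x_k$ to $x_{k^+}$. These loops
generate $H_1(f(S^1))$. Indeed, a cycle is an integer function on the arcs of
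$S^1-\sing(f)$ whose jumps add up to zero over each class of $\sim$. The cycle
$h_k$ jumps up by $1$ at $x_k$ and down by $1$ at $x_{k^+}$. So subtracting a
combination of the $h_k$ removes all jumps and leaves a multiple of
$\sum_{k\sim1}h_k$. Since $f$ is filling, the $h_k$ also generate $H_1(\Sigma)$.
The intersection form of $\Sigma$ is non-degenerate modulo $2$, so it suffices to
prove that $h_k\cdot h_l\equiv W_{k,l}$.

Put $p_q=[-q,q]$ and $u_k=[-k^+,k]$. By Lemma \ref{loc},
\begin{equation}\label{exp}
h_k\cdot h_l=\omega\Bigl(u_k+\sum_{q\in I_k}p_q,\;u_l+\sum_{r\in I_l}p_r\Bigr).
\end{equation}
Place the flags at $f(x_k)$ at the vertices $0,\dots,2m-1$ of a regular polygon,
with $k$ at $0$. The chords $p_q$ in this polygon are its diameters. If $d_k=0$,
then $u_k$ is the side from $1$ to $0$ and crosses no chord. If $d_k=1$, then
$u_k$ goes from $m+1$ to $0$ and crosses all diameters except $p_k$ and
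$p_{k^+}$. In this case it also crosses $u_l$ whenever $\langle k,l\rangle=d_l=1$.
To see this, we may assume by symmetry that $l$ sits at $j$ with $0<j<m$. The
other end of $u_l$ is then $j+m+1$, which is not $2m$ because $-l^+\ne k$.
Consequently the following values are integers, and modulo $2$
\[
\omega(p_q,p_r)\equiv\langle q,r\rangle,\qquad
\omega(u_k,p_r)\equiv d_k\langle k,r\rangle\ \ (r\neq k,k^+),\qquad
\omega(u_k,u_l)\equiv\langle k,l\rangle d_kd_l.
\]
These terms of \eqref{exp} give the three sums in $W_{k,l}$, plus
$\langle k,l\rangle d_kd_l$.

For the remaining terms, \eqref{half} gives
$\omega(u_k,p_k)=-\omega(u_k,p_{k^+})=1/2-d_k$ if $k\neq k^+$. If $k=k^+$, then
$u_k=p_k$ and the term vanishes. So these terms add up to
\[
(1/2-d_k)\lambda_{k,l}-(1/2-d_l)\lambda_{l,k},\qquad
\lambda_{k,l}=\mathbf 1_{I_l}(k)-\mathbf 1_{I_l}(k^+).
\]
The set $I_l$ contains no index equivalent to $l$. Hence
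$\lambda_{k,l}=\lambda_{l,k}=0$ unless $k,l$ are interlaced. If they are, then
$\langle k,l\rangle=0$ and $\lambda_{k,l}=-\lambda_{l,k}=\pm1$, so the total is
$\pm(1-d_k-d_l)$. In both cases we obtain $W_{k,l}$. \qed

\end{document}
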